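\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\partial}

\title[The upper branch at prescribed momentum]{Existence and instability of upper branch traveling waves with prescribed momentum for the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35Q55, 35C07, 35J50, 37K45}
\keywords{Gross-Pitaevskii equation, Jones-Roberts diagram, prescribed momentum, mountain pass, orbital instability}

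\begin{abstract}
We study traveling waves with prescribed momentum for the Gross-Pitaevskii equation
$$i\p_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0\quad\text{in }\R\times\R^3 .$$
Jones and Roberts predicted that every large momentum $q$ is carried by two traveling waves. One of them minimizes the energy. The other, on the so-called upper branch, has been constructed only at prescribed speed, and the momenta reached in that way may have gaps. We prove that the second wave exists for every sufficiently large $q$, as a mountain pass critical point of the energy on the momentum constraint. Its energy $\gamma(q)=\sqrt2\,q+\kappa/q+o(1/q)$ traces a continuous curve in the energy-momentum diagram. Concerning the dynamics, $\gamma(q)$ is the height of the barrier that confines sound waves of momentum $q$, and the waves at this level are orbitally unstable. The proof adapts the method of Bellazzini, Jeanjean and Luo for normalized standing waves. It rests on a momentum preserving scaling along which the energy is a polynomial.
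\end{abstract}
\maketitle

\section{Introduction}
This paper is about traveling waves with prescribed momentum for the Gross-Pitaevskii equation
\begin{equation}\label{GP}
i\p_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0\quad\text{in }\R\times\R^3,
\end{equation}
the standard model for a Bose condensate at rest at infinity. We write $x=(x_1,x_\perp)\in\R\times\R^2$. A traveling wave of speed $c$ is a solution $\Psi(t,x)=\psi(x_1+ct,x_\perp)$, and its profile satisfies
\begin{equation}\label{TW}
ic\,\p_1\psi+\Delta\psi+(1-|\psi|^2)\psi=0\quad\text{in }\R^3 .
\end{equation}
The energy and the momentum are
$$E(\psi)=\int|\nabla\psi|^2+\frac12\int(1-|\psi|^2)^2,\qquad P(\psi)=\operatorname{Re}\int i\p_1\psi\,\overline{(\psi-1)} .$$
We work in the energy space $\cE=\{\psi\in1+\dot H^1(\R^3,\C):1-|\psi|^2\in L^2\}$, with the distance $\|\nabla\psi-\nabla\phi\|_2+\||\psi|^2-|\phi|^2\|_2$. The momentum is extended from $1+H^1$ to $\cE$ by continuity.

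The problem with an assigned speed has been much studied. Nonconstant finite energy solutions of \eqref{TW} do not exist above the speed of sound $\sqrt2$, see \cite{Gr1}. Mari\c s \cite{Ma} found one with least action $E-cP$ for each $c\in(0,\sqrt2)$. See \cite{BR} for another proof and \cite{GLQW} for the planar case. Since the flow conserves the momentum, it is natural to prescribe it instead, and to look for critical points of $E$ on
$$S(q):=\{\psi\in\cE:P(\psi)=q\},\qquad q>0 .$$
The speed is then a Lagrange multiplier. Minimizers were studied in \cite{BOS}, \cite{BGS}, \cite{CM2}. By \cite[Theorem 1.1]{CM2} there is $q_0>0$ such that, for every $q>q_0$, the infimum of $E$ on $S(q)$ is smaller than $\sqrt2q$ and is attained by a traveling wave.

According to the computations of Jones, Putterman and Roberts \cite{JR}, \cite{JPR}, these minimizers give only a part of the energy-momentum diagram. Every large momentum should be carried by a second wave, an unstable rarefaction pulse with $E>\sqrt2q$. These waves form the \emph{upper branch}. The closest rigorous result is due to Chiron and Mari\c s \cite{CM1}. They proved that, as $c\to\sqrt2$, the least action waves converge after rescaling to ground states of the KP-I equation, and that their momenta tend to infinity. It is not known that these momenta fill a half-line. Indeed the momentum is minus the derivative of the least action with respect to $c$, and it jumps at any corner of this function. Corners have not been ruled out, because uniqueness is open. For some other nonlinearities uniqueness actually fails, see \cite{Pa}.

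We construct the upper branch directly on $S(q)$. Let $K(\psi):=\|\nabla_\perp\psi\|_2^2$. This quantity is small for long sound waves.

\begin{definition}
For $q>q_0$ and $k>0$ let
$$\Gamma_{q,k}:=\{g\in C([0,1],S(q)):\ K(g(0))\le k,\ E(g(1))<\sqrt2q\}.$$
The mountain pass level of $E$ on $S(q)$ is
$$\gamma(q):=\sup_{k>0}\ \inf_{g\in\Gamma_{q,k}}\ \max_{t\in[0,1]}E(g(t)).$$
\end{definition}

\begin{thm}\label{main}
For every $q>q_0$ we have $\sqrt2q<\gamma(q)<\infty$. There is $q_*>q_0$ such that, for every $q\ge q_*$, equation \eqref{TW} has a solution $(\psi_q,c_q)\in\cE\times(0,\sqrt2)$ with
$$P(\psi_q)=q\quad\text{and}\quad E(\psi_q)=\gamma(q).$$
In particular every momentum $q\ge q_*$ is carried by at least two traveling waves, with different energies.
\end{thm}

\begin{remark}
The diagram of \cite{JR} predicts a second wave for all $q>q_0$. We do not prove this when $q_0<q<q_*$. Section \ref{S8} describes what is missing.
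\end{remark}

Our strategy comes from the work of Bellazzini, Jeanjean and Luo \cite{BJL} on Schr\"odinger-Poisson equations with prescribed mass. Using a scaling that preserves the constraint, as in \cite{Je}, they identify the mountain pass level with a minimum over a Pohozaev set. They then obtain compactness from the monotonicity of this level in the prescribed mass, in place of subadditivity.

The first obstacle here is to find the scaling. Dilations alone do not detect the mountain pass, and the usual KP-I ansatz needs a phase, which functions in $\cE$ may not have. We write instead
$$\psi=1+u-iv,\qquad w:=u+\frac{v^2}{2},$$
with $u,v$ real, and we define $\psi^s=1+u^s-iv^s$ by
\begin{equation}\label{scal}
u^s(x)=s^2u(sx_1,s^{3/2}x_\perp),\qquad v^s(x)=s\,v(sx_1,s^{3/2}x_\perp).
\end{equation}
This scaling acts on all of $\cE$ and preserves $P$. Moreover $E(\psi^s)$ is a polynomial of degree at most four in $s$, and only one coefficient can be negative. We set
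$$Q(\psi):=\frac{d}{ds}E(\psi^s)\Big|_{s=1}.$$

The second obstacle is that only a part of the set $\{Q=0\}$ is related to the mountain pass, somewhat as for combined power nonlinearities \cite{So}. To locate this part we prove an asymptotically sharp inequality on $\cE$. Its constant is
\begin{equation}\label{kappa}
\kappa:=\inf\Big\{\frac{\sqrt2\,\|\p_1v\|_2^2\,\|\nabla_\perp v\|_2^4}{4|D_0(v)|}:\ v\in C_c^\infty(\R^3,\R),\ D_0(v)<0\Big\},
\end{equation}
where $D_0(v):=\int\frac12(\p_1^2v)^2+\sqrt2(\p_1v)^3$. This is a form of the best constant in the Gagliardo-Nirenberg inequality for KP-I, see \cite{dBS}. It is positive and finite.

\begin{thm}\label{gamma}
The mountain pass level has the following properties.
\begin{itemize}
\item[(i)] $q\mapsto\gamma(q)-\sqrt2q$ is non-increasing on $(q_0,\infty)$.
\item[(ii)] On $[q_*,\infty)$ the function $\gamma$ is locally Lipschitz and strictly increasing, and $\gamma(q)-\sqrt2q$ is strictly decreasing.
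\item[(iii)] As $q\to\infty$, $\gamma(q)=\sqrt2q+\kappa q^{-1}+o(q^{-1})$ and $c_q=\sqrt2-\kappa q^{-2}+o(q^{-2})$.
\end{itemize}
\end{thm}

Thus the energy-momentum diagram of \eqref{TW} contains an unbounded continuous curve above the line $E=\sqrt2P$. The rates in (iii) agree with those found in \cite{CM1} for least action waves. Next let
\begin{align*}
V(q)&:=\{\psi\in S(q):\ Q(\psi)=0,\ \kappa\le qK(\psi)\le3\kappa\},\\
\cM_q&:=\{\psi\in V(q):\ E(\psi)=\inf_{V(q)}E\}.
\end{align*}

\begin{thm}\label{natural}
Let $q\ge q_*$. Then $\gamma(q)=\inf_{V(q)}E$, and every minimizing sequence is relatively compact in $\cE$ up to translations. Each $\psi\in\cM_q$ solves \eqref{TW} for some $c\in(0,\sqrt2)$.
\end{thm}

We turn to the dynamics. For every $\Psi(0)\in\cE$ equation \eqref{GP} has a unique solution $\Psi\in C(\R,\cE)$, and $E$ and $P$ are conserved, see \cite{Ge}, \cite{CM2}. Define
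$$\cO(q):=\{\psi\in S(q):\ E(\psi)<\gamma(q),\ qK(\psi)<3\kappa,\ \text{and } qK(\psi)<\kappa\text{ or }Q(\psi)>0\}.$$

\begin{thm}\label{trap}
Let $q\ge q_*$. The set $\cO(q)$ and its complement in $\{\psi\in S(q):E(\psi)<\gamma(q)\}$ are both invariant under \eqref{GP}, and $\cM_q$ lies in the closure of each. If $\Psi(0)\in\cO(q)$ then, for all $t\in\R$,
$$\|\Psi(t)-1\|_6^6\lesssim q^{-1}\quad\text{and}\quad\big|\{x:|\Psi(t,x)|\le1/2\}\big|\lesssim q^{-3}.$$
\end{thm}

\begin{definition}
For a traveling wave $\psi$, let $U_\varepsilon(\psi)$ be the $\varepsilon$-neighborhood in $\cE$ of the set of its translates. We call $\psi$ orbitally unstable if, for some $\varepsilon>0$, there are initial data arbitrarily close to $\psi$ whose solutions leave $U_\varepsilon(\psi)$.
\end{definition}

\begin{thm}\label{unstable}
Let $q\ge q_*$ and $\psi\in\cM_q$. There is $\varepsilon>0$ such that no solution of \eqref{GP} with momentum $q$ and energy less than $\gamma(q)$ stays in $U_\varepsilon(\psi)$ for all $t\ge0$. In particular $\psi$ is orbitally unstable.
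\end{thm}

\begin{remark}
Instability on the upper branch was observed numerically in \cite{BeRo}. Lin, Wang and Zeng \cite{LWZ} proved a slope criterion for least action waves under a nondegeneracy assumption. The elements of $\cM_q$ are not known to be nondegenerate or to have least action. We combine Theorem \ref{natural} with a Lyapunov functional of the type introduced in \cite{SS}, \cite{GR}.
\end{remark}

Here is the plan. Section \ref{S2} establishes the mountain pass geometry. In Section \ref{S3} we prove the sharp inequality and use it to localize the minimizing sequences on $V(q)$. Their compactness is shown in Section \ref{S4}. Theorems \ref{main} and \ref{natural} are proved in Section \ref{S5}, Theorem \ref{gamma} in Section \ref{S6}, and Theorems \ref{trap} and \ref{unstable} in Section \ref{S7}. Section \ref{S8} compares our problem with that of \cite{BJL}.

\subsection{Notations}
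Integrals are over $\R^3$, $\|\cdot\|_p$ is the $L^p$ norm, and $(f,g)=\operatorname{Re}\int f\bar g$. The space $\dot H^1$ consists of the $f\in L^6$ with $\nabla f\in L^2$. For $\psi=1+u-iv$ we put $r:=\p_1v-\sqrt2w$ and
\begin{gather*}
R=\|r\|_2^2,\qquad A=\|\nabla_\perp v\|_2^2,\qquad B=\|\nabla_\perp u\|_2^2,\qquad C=\tfrac12\|u\|_4^4,\\
M=\sqrt2\|\p_1v\|_2^2,\qquad X=\|\p_1u\|_2^2,\qquad D=X+2\int wu^2=X+\int(2u^3+u^2v^2).
\end{gather*}
Thus $K=A+B$. We also write $F:=E-\sqrt2P$. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $q$ or $\psi$. The symbol $o(1)$ stands for a quantity that tends to $0$ as $q\to\infty$, uniformly over the functions considered.

\section{The mountain pass geometry on the momentum constraint}\label{S2}

We use Hilbert coordinates on $\cE$, as in \cite{LWZ}. Let $J=(1-\Delta)^{-1}$. If $f,g\in\dot H^1$, then $fg\in L^3$ and $\nabla(fg)\in L^{3/2}\subset H^{-1}$. Since $1-J=-J\operatorname{div}\nabla$, this gives
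\begin{equation}\label{bil}
\|J(fg)\|_3+\|\nabla J(fg)\|_2+\|(1-J)(fg)\|_2\lesssim\|\nabla f\|_2\|\nabla g\|_2 .
\end{equation}

\begin{lem}\label{coord}
The formula $u=z-\frac12J(v^2)$ defines a homeomorphism $(z,v)\mapsto1+u-iv$ from $\cH:=H^1(\R^3,\R)\times\dot H^1(\R^3,\R)$ onto $\cE$. A sequence converges (is bounded) in $\cH$ if and only if $(\nabla u,\nabla v,w)$ converges (is bounded) in $L^2$. We have $u\in L^3\cap L^6$ and $P=2\int w\,\p_1v$, and all the functionals above are continuous polynomials on $\cH$.
\end{lem}

\begin{proof}
We have $w=z+\frac12(1-J)(v^2)$ and $|\psi|^2-1=2w+u^2$. By \eqref{bil}, the map $(z,v)\mapsto(u,w)$ is a continuous polynomial from $\cH$ to $(\dot H^1\cap L^3)\times L^2$.

Conversely, if $\psi\in\cE$ then $2u=(|\psi|^2-1)-u^2-v^2$ belongs to $(L^2+L^3)\cap L^6$, which embeds in $L^4$. So $w\in L^2$ depends continuously on $\psi$. By \eqref{bil}, so does
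$$z=u+\tfrac12J(v^2)=w-\tfrac12(1-J)(v^2)\in H^1 .$$
The same formulas give the criterion for convergence and boundedness. Finally $P=2\int u\p_1v=2\int w\p_1v$ on $1+H^1$, which is dense in $\cE$.
\end{proof}

From now on we identify $\cE$ with $\cH$, and $\oplus$ denotes the addition of $\cH$. Expanding the squares we find
\begin{gather}
F=R+A+D+B+C,\label{Fdec}\\
R+\sqrt2P=\|\p_1v\|_2^2+2\|w\|_2^2,\qquad |P-M|\lesssim(RM)^{1/2}.\label{PM}
\end{gather}
Besides \eqref{scal} we use the transverse dilation $\psi_\tau(x)=\psi(x_1,\tau^{-1/2}x_\perp)$, as in \cite{Ma}. The two scalings commute, and $(s,\tau,\psi)\mapsto\psi^s_\tau$ is continuous. Note that $w$ transforms like $u$. Passing from $\psi$ to $\psi^s_\tau$ multiplies
$$P,M,R\ \text{ by }\tau,\qquad A\ \text{ by }s,\qquad X,D\ \text{ by }\tau s^2,\qquad B\ \text{ by }s^3,\qquad C\ \text{ by }\tau s^4 .$$
Therefore
\begin{equation}\label{fiber}
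F(\psi^s_\tau)=sA+s^3B+\tau(R+s^2D+s^4C),\qquad Q=A+2D+3B+4C .
\end{equation}

\begin{lem}\label{key}
There is $\Lambda_0>0$ such that, for all $\psi\in\cE$,
\begin{equation}\label{keyineq}
\|u\|_3^3\le\tfrac14X+\tfrac12\Lambda_0(MA^2+RB^{2/3}),\qquad D\ge\tfrac12X-\Lambda_0(MA^2+RB^{2/3}).
\end{equation}
\end{lem}

\begin{proof}
The Sobolev inequality $\|f\|_6^3\lesssim\|\p_1f\|_2\|\nabla_\perp f\|_2^2$ gives
\begin{equation}\label{sob}
\|v\|_6^6\lesssim MA^2,\qquad\|u\|_6^6\lesssim XB^2 .
\end{equation}
The definition of $r$ reads
\begin{equation}\label{ric}
\sqrt2\,u=\p_1v-r-v^2/\sqrt2 .
\end{equation}
Multiply by $|u|u$ and integrate the first term by parts. This is allowed because $|u|u\in L^2$ and $\p_1(|u|u)\in L^{6/5}$. Using $\|u\|_4^2\le\|u\|_3\|u\|_6$ we get
$$\|u\|_3^3\lesssim X^{1/2}\|u\|_3\|v\|_6+R^{1/2}\|u\|_3\|u\|_6+\|u\|_3^2\|v\|_6^2 .$$
Hence $\|u\|_3^3\lesssim X^{3/4}(MA^2)^{1/4}+X^{1/4}R^{3/4}B^{1/2}+MA^2$. Young's inequality gives the first estimate. The second follows from $D\ge X-2\|u\|_3^3$.
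\end{proof}

On $S(q)$ we have $M\le2q+\sqrt2R$ by \eqref{PM}. Fix $k_0>0$ with $\Lambda_0(\sqrt2k_0^2+k_0^{2/3})\le\frac12$. Then \eqref{Fdec} and \eqref{keyineq} show that
\begin{equation}\label{well}
F\ge\tfrac12(R+X)+K-2\Lambda_0qK^2\qquad\text{on }S(q)\cap\{K\le k_0\}.
\end{equation}

\begin{prop}\label{geom}
For every $q>q_0$ we have $\sqrt2q<\gamma(q)<\infty$.
\end{prop}

\begin{proof}
Let $k_q=\min\{k_0,(4\Lambda_0q)^{-1}\}$. By \eqref{well}, $F\ge K/2$ on $S(q)\cap\{K\le k_q\}$. So a path in $\Gamma_{q,k_q}$ ends in $\{K>k_q\}$, and it passes through a point where $F\ge k_q/2$.

For the upper bound take $\psi\in S(q)$ with $F(\psi)<0$. As $s\to0$, $K(\psi^s)\to0$ and $F(\psi^s)$ stays bounded. The arcs $s\in[s_0,1]\mapsto\psi^s$ therefore give $\gamma(q)<\infty$.
\end{proof}

\section{Localization of the minimizing sequences}\label{S3}

For $v\in C_c^\infty(\R^3,\R)$ let $\phi[v]\in\cE$ be defined by $u=\p_1v/\sqrt2-v^2/2$, that is, by $r=0$. Then $P=M$, and integration by parts gives $D(\phi[v])=D_0(v)$. There are functions with $D_0(v)<0$: multiply any $v$ with $\int(\p_1v)^3<0$ by a large constant. So $\kappa<\infty$, and $\kappa\ge(4\Lambda_0)^{-1}$ by \eqref{keyineq}. By definition,
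\begin{equation}\label{KP}
D(\phi[v])=D_0(v)\ge-\frac{MA^2}{4\kappa}.
\end{equation}
We now show that this inequality is asymptotically true on the sets
$$\cB_q(\Lambda):=\{\psi\in\cE:\ M\le\Lambda q,\ R+A+B+X\le\Lambda/q\}.$$

\begin{lem}\label{sharp}
Fix $\Lambda>0$. The following hold for $\psi\in\cB_q(\Lambda)$, with constants depending on $\Lambda$.
\begin{itemize}
\item[(i)] $P=M+O(1)$ and $C=O(q^{-5/3})$.
\item[(ii)] $D\ge-MA^2/(4\kappa)-o(1)/q$.
\item[(iii)] There are $\nu>0$ and, for each large $q$, a function $\varphi_q$ with $\|\varphi_q\|_2=1$, such that $qD\le-\kappa/2$ implies $|\int\varphi_q\,\p_1v(\cdot+y)|\ge\nu\sqrt q$ for some $y\in\R^3$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{keyineq} and \eqref{sob}, $\|u\|_3^3\lesssim q^{-1}$ and $\|u\|_6^2\lesssim q^{-1}$. Together with \eqref{PM} this proves (i).

For (ii) and (iii) we replace $\psi$ by $\psi^s_\tau$ with $s=q$ and $\tau=1/q$. This multiplies both $D$ and $MA^2$ by $q$. The new function satisfies $M+A+X\lesssim1$, $R\lesssim q^{-2}$ and $B\lesssim q^2$. By \eqref{keyineq} and \eqref{sob},
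\begin{equation}\label{bounds}
\|u\|_3+\|v\|_6\lesssim1,\qquad\|r\|_2\lesssim q^{-1},\qquad\|r\|_2\|u\|_4^2\lesssim q^{-1/3}.
\end{equation}
In particular $g:=\p_1v-r=\sqrt2u+v^2/\sqrt2$ is bounded in $L^3$. Let $0<h\le1$ and $\beta:=(h^{1/2}+q^{-1})^{1/6}$.

\emph{Step 1: Translations.} For $|y|\le h$ write $\delta f=f(\cdot-y)-f$. Since $\|\delta v\|_2\lesssim h$, interpolation with $L^6$ gives $\|\delta v\|_{9/2}\lesssim h^{1/6}$. Apply the inequality $\|f\|_{3/2}^3\lesssim\|\p_1f\|_1\|\nabla_\perp f\|_1^2$ to $f=(\delta v)^4$. We obtain
$$\|\delta v\|_6^6\lesssim\int|\delta v|^3|\p_1\delta v|\le\|\delta v\|_{9/2}^3\|\delta g\|_3+\|\delta v\|_6^3\|\delta r\|_2\lesssim\beta^6 .$$
Next apply $\delta$ to \eqref{ric} and multiply by $|\delta u|\delta u$. As in Lemma \ref{key},
$$\|\delta u\|_3^3\lesssim X^{1/2}\|\delta u\|_3\|\delta v\|_6+\|r\|_2\|u\|_4^2+\|\delta u\|_3^2\|\delta v\|_6\|v\|_6\lesssim\beta .$$

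\emph{Step 2: Smoothing.} Let $\rho_h\ge0$ be an even mollifier supported in $\{|y|\le h\}$, and write $f_h=\rho_h*f$. By Step 1, $\|v_h-v\|_6\lesssim\beta$ and $\|u_h-u\|_3\lesssim\beta^{1/3}$. The map $v\mapsto\phi[v_h]$ extends continuously from $C_c^\infty$ to $\dot H^1$, so \eqref{KP} holds for $v_h$.

Let $\tilde u=\p_1v_h/\sqrt2-v_h^2/2$. By \eqref{ric},
\begin{align*}
\tilde u&=u_h+r_h/\sqrt2+\tfrac12\big[(v^2)_h-v_h^2\big],\\
\p_1\tilde u&=\p_1u_h+\p_1r_h/\sqrt2+\big[(vr)_h-v_hr_h\big]+\big[(vg)_h-v_hg_h\big].
\end{align*}
By Young's convolution inequality and \eqref{bounds}, the terms containing $r$ are $O_h(q^{-1})$, in $L^3$ on the first line and in $L^2$ on the second. For the remaining brackets we use
$$(vf)_h-v_hf_h=\int\rho_h(y)\big(v(\cdot-y)-v_h\big)f(\cdot-y)\,dy$$
with $f=v$ and $f=g$. They are $O(\beta)$ in $L^3$ and in $L^2$ respectively. Thus
$$\|\tilde u-u\|_3\lesssim\beta^{1/3}+O_h(q^{-1}),\qquad\|\p_1\tilde u\|_2\le\|\p_1u\|_2+O(\beta)+O_h(q^{-1}).$$
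Since $D=X+\int(2u^3+u^2v^2)$, we conclude that
\begin{equation}\label{smooth}
D_0(v_h)\le D+O(\beta^{1/3})+O_h(q^{-1}).
\end{equation}

\emph{Step 3: Conclusion.} Smoothing does not increase $M$ or $A$. So (ii) follows from \eqref{KP} and \eqref{smooth}, letting first $q\to\infty$ and then $h\to0$.

For (iii), fix $h$ so that the error in \eqref{smooth} is at most $\kappa/4$ for all large $q$. If the rescaled function has $D\le-\kappa/2$, then
$$\kappa/4\le\sqrt2\int|\p_1v_h|^3\le\Lambda\|\rho_h*\p_1v\|_\infty .$$
Undoing the scaling gives (iii), with $\varphi_q(x)=q^{-5/2}\rho_h(x_1/q,x_\perp/q^2)/\|\rho_h\|_2$.
\end{proof}

We say that $\psi\in S(q)$ is \emph{$\eta$-centered} if
$$|qA-2\kappa|+|qD+\kappa|+q(R+B+C)\le\eta\kappa .$$
In that case the polynomial $qF(\psi^s)/\kappa$ is within $O(\eta)$ of $2s-s^2$ in $C^2([0,3])$. We fix $\eta_0>0$ so small that, for every $\eta$-centered $\psi$ with $\eta\le\eta_0$, the following is true. The second derivative of this polynomial is at most $-1$ on $[0,3]$, and $F(\psi^3)<0$. Its maximum on $[0,3]$ is attained at a unique point $s(\psi)=1+O(\eta)$, and $\psi^{s(\psi)}\in V(q)$. By the implicit function theorem, $s(\psi)$ is a smooth function of the coefficients. With $m(q):=\inf_{V(q)}F$ we have
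\begin{equation}\label{max}
\max_{0<s\le3}F(\psi^s)\ge m(q)\qquad\text{for every $\eta_0$-centered }\psi\in S(q).
\end{equation}

\begin{lem}\label{window}
There is $\Lambda>0$ such that, for large $q$, every $\psi\in S(q)$ with $qK\le3\kappa$ and $qF\le2\kappa$ belongs to $\cB_q(\Lambda)$ and has the following properties.
\begin{itemize}
\item[(i)] $F\ge0$.
\item[(ii)] If $qK=\kappa$, then $Q>0$.
\item[(iii)] If $qK=3\kappa$ and $qF\le1.01\kappa$, then $Q<0$.
\item[(iv)] If $\psi\in V(q)$, then $qF\ge\kappa-o(1)$. If in addition $qF\le\kappa+o(1)$, then $\psi$ is $o(1)$-centered.
\end{itemize}
\end{lem}

\begin{proof}
The inclusion in $\cB_q(\Lambda)$ follows from \eqref{well} and \eqref{PM}. Let $a,b,d,\varrho,f$ be the quantities $A,B,D,R,F$ multiplied by $q/\kappa$. By Lemma \ref{sharp},
$$d\ge-\tfrac14a^2-o(1),\qquad f=\varrho+a+b+d+o(1),\qquad qQ/\kappa=a+2d+3b+o(1).$$

(i) If $K\le(4\Lambda_0q)^{-1}$ we use \eqref{well}. Otherwise $(4\Lambda_0\kappa)^{-1}\le a+b\le3$, and $f\ge(a+b)-\frac14(a+b)^2-o(1)>0$.

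(ii) If $a+b=1$, then $qQ/\kappa\ge1-\frac12a^2-o(1)>0$.

(iii) If $a+b=3$ and $f\le1.01$, then $\frac14a^2\ge1.99-o(1)$, so $a\ge2.8$ and $b\le0.2$. Hence $qQ/\kappa=2f-2\varrho-a+b+o(1)<0$.

(iv) If $Q=0$, then $1\le a+3b\le\frac12a^2+o(1)$, so $a\ge1$. With $\theta=b/a$ we get $a\ge2+6\theta-o(1)$. As $a\le3$, this forces $\theta\le1/3$. Therefore
$$f=\varrho+\tfrac12a(1-\theta)+o(1)\ge\varrho+(1+3\theta)(1-\theta)-o(1)\ge1+\varrho+\theta-o(1).$$
If also $f\le1+o(1)$, then $\varrho$ and $\theta$ are $o(1)$. It follows that $a=2+o(1)$ and $d=-1+o(1)$.
\end{proof}

\begin{lem}\label{local}
We have $qm(q)\to\kappa$ as $q\to\infty$. Every $\psi\in V(q)$ with $F(\psi)\le m(q)+q^{-2}$ belongs to $\cB_q(\Lambda)$ and is $o(1)$-centered.
\end{lem}

\begin{proof}
Take $v$ whose quotient $\kappa'$ in \eqref{kappa} is close to $\kappa$. The quotient is invariant under both scalings. So we may assume that $\phi=\phi[v]$ has $P=M=1$, $A=2\kappa'$ and $D=-\kappa'$. Let $\psi=\phi^s_\tau$ with $s=1/q$ and $\tau=q$. Then $\psi\in S(q)$, and
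$$R=0,\qquad qA=2\kappa',\qquad qD=-\kappa',\qquad q(B+C)=O(q^{-2}).$$
By \eqref{max}, $qm(q)\le\kappa'+O(q^{-2})$. Hence $\limsup qm(q)\le\kappa$. The rest is Lemma \ref{window} (iv).
\end{proof}

\begin{lem}\label{level}
For large $q$ we have $\gamma(q)=\sqrt2q+m(q)$, and $\cO(q)$ is open and closed in $\{\psi\in S(q):F(\psi)<m(q)\}$.
\end{lem}

\begin{proof}
Let $\cO'$ be defined like $\cO(q)$, with the condition $E<\gamma(q)$ replaced by $F<m(q)$. It is clearly open. Let $\psi$ be a limit of points of $\cO'$ with $F(\psi)<m(q)$. Then $qK(\psi)\le3\kappa$. If $qK<\kappa$, then $\psi\in\cO'$. If $qK=\kappa$, then $\psi\in\cO'$ by Lemma \ref{window} (ii). If $qK>\kappa$, then $Q\ge0$ by continuity, and $Q\ne0$ because $\psi\notin V(q)$. So $Q>0$, and Lemma \ref{window} (iii) excludes $qK=3\kappa$. In all cases $\psi\in\cO'$.

Suppose now that $k<\kappa/q$ and that $F<m(q)$ along some $g\in\Gamma_{q,k}$. Then $g$ starts in $\cO'$ and stays there. This is impossible, since $F(g(1))<0$ while $F\ge0$ on $\cO'$ by Lemma \ref{window} (i). Hence $\gamma(q)\ge\sqrt2q+m(q)$.

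Conversely let $\psi$ be as in Lemma \ref{local}. Then $s(\psi)=1$. For any $k>0$ and small $s_0$, the arc $s\in[s_0,3]\mapsto\psi^s$ gives an element of $\Gamma_{q,k}$ on which the maximum of $F$ is $F(\psi)$. This proves the reverse inequality, and $\cO'=\cO(q)$.
\end{proof}

\section{Compactness of the minimizing sequences}\label{S4}

We need a splitting property of Brezis-Lieb type \cite{BL}.

\begin{lem}\label{split}
Let $T$ be one of $R,A,B,C,D,X,M,P$. If $\chi_n\rightharpoonup0$ in $\cH$, then
$$T(\psi\oplus\chi_n)-T(\psi)-T(\chi_n)\to0,$$
uniformly for $\psi$ in compact subsets of $\cH$.
\end{lem}

\begin{proof}
As $T$ is Lipschitz on bounded sets, we may fix $\psi$. Let $(u,v,w)$ and $(u_n,v_n,w_n)$ correspond to $\psi$ and $\chi_n$. Those of $\psi\oplus\chi_n$ are
$$u+u_n-J(vv_n),\qquad v+v_n,\qquad w+w_n+(1-J)(vv_n).$$
We claim that $J(vv_n)\to0$ in $\dot H^1\cap L^3$ and $(1-J)(vv_n)\to0$ in $L^2$. By \eqref{bil} it suffices to consider $v\in C_c^\infty$. In that case $vv_n\to0$ in $L^2\cap L^3$ by Rellich's theorem, and the claim follows.

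Since $v_n^2\rightharpoonup0$ in $L^3$, we also have $u_n\rightharpoonup0$ in $\dot H^1\cap L^4$ and $w_n\rightharpoonup0$ in $L^2$. This settles the functionals that are quadratic in $(u,v,w)$. Finally $u_n\to0$ in $L^4_{loc}$, so $uu_n\to0$ and $u_n^2\rightharpoonup0$ in $L^2$. This settles $\int u^4$ and $\int wu^2$.
\end{proof}

In the next proof, the monotonicity argument of \cite{BJL} takes the form \eqref{mono}: a profile that has lost momentum lies strictly above the level $m(q)$.

\begin{prop}\label{compact}
Let $q$ be large, and let $\psi_n\in V(q)$ satisfy $F(\psi_n)\to m(q)$. Then, up to translations, a subsequence converges in $\cE$.
\end{prop}

\begin{proof}
By Lemma \ref{local} we may assume that each $\psi_n$ lies in $\cB_q(\Lambda)$ and is $o(1)$-centered. By \eqref{PM} and Lemma \ref{coord}, the sequence is bounded in $\cH$. We translate $\psi_n$ so that Lemma \ref{sharp} (iii) holds with $y=0$.

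Along a subsequence, $\psi_n=\psi\oplus\chi_n$ with $\chi_n\rightharpoonup0$, and $T(\chi_n)$ has a limit $T_2$ for each $T$ in Lemma \ref{split}. Put $T_1=T(\psi)$, so that $T(\psi_n)\to T_1+T_2$. Then $M_1\ge\nu^2q$. Moreover $\psi$ and $\chi_n$ belong to $\cB_q(2\Lambda)$ for large $n$.

\emph{Step 1: The weak limit carries almost everything.} We have
$$M_1+M_2=q+O(1),\qquad q(A_1+A_2)=2\kappa+o(1),\qquad q(D_1+D_2)=-\kappa+o(1).$$
Lemma \ref{sharp} (ii), applied to $\psi$ and to $\chi_n$, gives
$$q(M_1A_1^2+M_2A_2^2)\ge4\kappa^2-o(1).$$
Hence $\max\{M_1,M_2\}\ge q-o(q)$. Since $M_1\ge\nu^2q$, it follows that $M_2=o(q)$, and then that $qA_1=2\kappa+o(1)$.

Lemma \ref{sharp} (ii) now gives $qD_1\ge-\kappa-o(1)$ and $qD_2\ge-o(1)$. So $qD_1=-\kappa+o(1)$. We also have $q(R_1+B_1+C_1)=o(1)$ and $P_1=q+o(q)$. Therefore $\hat\psi:=\psi_{q/P_1}$ belongs to $S(q)$ and is $o(1)$-centered.

\emph{Step 2: Nothing is lost.} Let $s=s(\hat\psi)=1+o(1)$, so that $F(\hat\psi^s)\ge m(q)$. By \eqref{fiber}, and because $q-P_1=P_2$,
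\begin{equation}\label{mono}
F(\psi^s)=F(\hat\psi^s)+\mu P_2\ge m(q)+\mu P_2,
\end{equation}
where
$$\mu:=-\frac{R_1+s^2D_1+s^4C_1}{P_1}=\frac{\kappa+o(1)}{q^2}\in\Big(0,\frac14\Big).$$
As $M_2A_2=o(1)$ and $B_2=o(1)$, inequality \eqref{keyineq} yields
$$\lim_nF(\chi_n^s)\ge\tfrac14(R_2+A_2+B_2+X_2).$$
Since $s(\psi_n)=1$, we have $F(\psi_n)\ge F(\psi_n^s)$. Passing to the limit and using \eqref{mono},
$$0\ge\mu P_2+\tfrac14(R_2+A_2+B_2+X_2).$$
By \eqref{PM}, $R_2\ge-\sqrt2P_2$, so $P_2<0$ is impossible. Consequently $P_2=R_2=A_2=B_2=X_2=0$. By \eqref{PM} and Lemma \ref{coord}, $\chi_n\to0$ in $\cH$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{natural}}\label{S5}

\begin{lem}\label{lagrange}
Let $q$ be large and $\psi\in\cM_q$. Then $\psi$ solves \eqref{TW} with
\begin{equation}\label{speed}
c=\sqrt2+\frac{R+D+C}{q}=\sqrt2-\frac{\kappa+o(1)}{q^2}.
\end{equation}
\end{lem}

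\begin{proof}
By Lemma \ref{local}, $\psi$ is $o(1)$-centered and $s(\psi)=1$. Let $Z\in C_c^\infty(\R^3,\C)$. Our functionals, evaluated at $\psi+tZ$, are polynomials in $t$. For small $t$, the transverse dilation of $\psi+tZ$ that lies in $S(q)$ is $\eta_0$-centered. By \eqref{fiber} and \eqref{max}, the function
$$t\longmapsto\max_{0<s\le3}\Big[sA+s^3B+\frac qP(R+s^2D+s^4C)\Big](\psi+tZ)$$
has a local minimum at $t=0$. The maximum point is a smooth function of $t$, and the derivative in $s$ vanishes there. Differentiating at $t=0$ gives
$$F'(\psi)Z=q^{-1}(R+D+C)\,P'(\psi)Z,$$
that is, $E'(\psi)Z=cP'(\psi)Z$. Since
\begin{equation}\label{der}
E'(\psi)Z=-2(\Delta\psi+(1-|\psi|^2)\psi,Z),\qquad P'(\psi)Z=2(i\p_1\psi,Z),
\end{equation}
this is \eqref{TW} in the sense of distributions.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{natural}]
Choose $q_*>q_0$ so that all the preceding statements hold for $q\ge q_*$, with $c\in(0,\sqrt2)$ in \eqref{speed}. We also require the functions in Lemma \ref{local} to be $(\eta_0/2)$-centered and to satisfy $\kappa<qK<3\kappa$.

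The set $V(q)$ is closed, so $\cM_q\ne\emptyset$ by Proposition \ref{compact}. Theorem \ref{natural} now follows from Lemmas \ref{level} and \ref{lagrange}. With Proposition \ref{geom} it gives Theorem \ref{main}, where $\psi_q$ is any element of $\cM_q$. This wave differs from the minimizer of $E$ on $S(q)$, whose energy is below $\sqrt2q$.
\end{proof}

\section{The behaviour of $q\mapsto\gamma(q)$}\label{S6}

\begin{proof}[Proof of Theorem \ref{gamma}]
(i) We add momentum far away, just as mass is added in \cite{BJL}. Let $q_0<q<q'$ and $k,\eta>0$. Choose $g\in\Gamma_{q,k/3}$ with $\max_tF(g(t))\le\gamma(q)-\sqrt2q+\eta$. Take $v\in C_c^\infty$ with $P(\phi[v])=q'-q$, and let $\chi=\phi[v]^s$. Since $R(\chi)=0$, for small $s$ we have
$$|F(\chi)|+K(\chi)<\min\{\eta,\ k/3,\ |F(g(1))|/2\}.$$
As $|y|\to\infty$, $\chi(\cdot-y)\rightharpoonup0$ in $\cH$. By Lemma \ref{split}, along the path $g(t)\oplus\chi(\cdot-y)$ the functionals $F$, $K$ and $P$ converge, uniformly in $t$, to the sums of their values at $g(t)$ and at $\chi$. A transverse dilation with factor $q'/P\to1$ brings this path into $S(q')$.

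For large $|y|$ we obtain an element of $\Gamma_{q',k}$ on which $F\le\gamma(q)-\sqrt2q+3\eta$. As $k$ and $\eta$ are arbitrary, (i) follows.

(ii) Let $q,q'\ge q_*$, let $\psi\in\cM_q$ have speed $c$, and put $\tau=q'/q$. If $|\tau-1|$ is less than a small absolute constant, then $\psi_\tau\in S(q')$ is $\eta_0$-centered. By \eqref{max}, \eqref{fiber} and Taylor's formula in $\tau$,
$$m(q')\le\max_{0<s\le3}F(\psi^s_\tau)=m(q)+(\tau-1)(R+D+C)+O\big((\tau-1)^2/q\big).$$
By \eqref{speed} this reads
$$\gamma(q')\le\gamma(q)+c\,(q'-q)+O\big((q'-q)^2/q^3\big).$$
Exchanging $q$ and $q'$, we see that $\gamma$ is locally Lipschitz. The same inequality shows that $\gamma'(q)=c\in(0,\sqrt2)$ wherever the derivative exists. This proves (ii).

(iii) This is contained in Lemmas \ref{local}, \ref{level} and \ref{lagrange}.
\end{proof}

\section{Invariant sets and instability}\label{S7}

\begin{proof}[Proof of Theorem \ref{trap}]
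Solutions are continuous curves in $\cE$ along which $E$ and $P$ are constant. So both sets are invariant by Lemma \ref{level}.

If $\psi\in\cM_q$, then $s\mapsto F(\psi^s)$ is strictly concave on $(0,3]$ with its maximum at $s=1$. Also $Q(\psi^s)=s\,\p_sF(\psi^s)$, and $K(\psi^s)$ increases with $s$. Hence $\psi^s\in\cO(q)$ for $0<s<1$, while $\psi^s$ lies in the complement for $1<s\le3$.

Finally $\cO(q)\subset\cB_q(\Lambda)$ by Lemma \ref{window}. By \eqref{sob}, $\|v\|_6^6\lesssim q^{-1}$ and $\|u\|_6^6\lesssim q^{-3}$ on $\cO(q)$. It remains to note that $|u|\ge1/2$ wherever $|\psi|\le1/2$.
\end{proof}

We use the following result of Gravejat \cite{Gr2}, also recalled in \cite[Section 2]{BR}. If $\psi\in\cE$ solves \eqref{TW} with $0<c<\sqrt2$, then $\psi$ is smooth with bounded derivatives, and $|x|^2|\psi-1|+|x|^3|\nabla\psi|$ is bounded. Interior estimates for the linear equation satisfied by $\nabla\psi$ then show that $|x|^3|\nabla^2\psi|$ is bounded too. In particular $\psi-1$ and all $x_j\p_k\psi$ belong to $H^1$.

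\begin{lem}\label{direction}
Let $q\ge q_*$, and let $\psi\in\cM_q$ have speed $c$. There is $Y\in C_c^\infty(\R^3,\C)$ such that
$$(\p_k\psi,iY)=0\ \ (k=1,2,3),\qquad(E-cP)''(\psi)(Y,Y)<0,\qquad Q'(\psi)Y<0 .$$
\end{lem}

\begin{proof}
The functionals $E$, $P$, $Q$ and $P_k(\psi):=(i\p_k\psi,\psi-1)$ are smooth on $1+H^1$. By the decay above, the scalings $\psi^s$ and the rotations of $\psi$ form $C^1$ curves in $1+H^1$. Differentiating $E-cP$ along rotations gives $P_2(\psi)=P_3(\psi)=0$.

Let $Y_0=\p_s\psi^s|_{s=1}$. We have $P_1(\psi^s)=q$, and $P_k(\psi^s)=s^{1/2}P_k(\psi)=0$ for $k=2,3$. Hence $(\p_k\psi,iY_0)=0$ for every $k$. As $\psi$ is a critical point of $E-cP$,
$$(E-cP)''(\psi)(Y_0,Y_0)=\p_s^2F(\psi^s)|_{s=1}=Q'(\psi)Y_0,$$
and this number is negative. Now approximate $Y_0$ in $H^1$ by test functions satisfying the same three linear conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
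The functions $\p_k\psi$ are linearly independent. Choose $\zeta_1,\zeta_2,\zeta_3\in C_c^\infty$ with $(\p_k\psi,\zeta_j)=\delta_{jk}$. For $\phi\in\cE$ near $\psi$ there are unique real numbers $\beta_j(\phi)$ such that
$$Z(\phi):=Y+i\sum_j\beta_j(\phi)\zeta_j\quad\text{satisfies}\quad(\p_k\phi,iZ(\phi))=0,\quad k=1,2,3 .$$
They are continuous in $\phi$ and vanish at $\psi$. By \eqref{der}, $P'(\phi)Z(\phi)=0$.

\emph{Step 1.} We claim that, for $\phi\in S(q)$ close enough to $\psi$,
\begin{equation}\label{eject}
|E'(\phi)Z(\phi)|\ge\gamma(q)-E(\phi).
\end{equation}
Let $\phi_{[\lambda]}$ be the transverse dilation of $\phi+\lambda Z(\phi)$ that lies in $S(q)$. Put $h(\lambda)=F(\phi_{[\lambda]})$ and $\ell(\lambda)=Q(\phi_{[\lambda]})$. By \eqref{fiber}, these are rational functions of $\lambda$ whose coefficients are continuous in $\phi$. Since $P'(\phi)Z(\phi)=0$, we have $h'(0)=E'(\phi)Z(\phi)$. When $\phi=\psi$, formula \eqref{speed} and Lemma \ref{direction} give
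$$h''(0)=(E-cP)''(\psi)(Y,Y)<0,\qquad\ell(0)=0,\qquad\ell'(0)=Q'(\psi)Y<0 .$$

Hence there is $\lambda_0\in(0,1)$ with the following property, for all $\phi\in S(q)$ near $\psi$. On $[-\lambda_0,\lambda_0]$ the function $h$ is concave, $\ell$ changes sign, and $\kappa<qK(\phi_{[\lambda]})<3\kappa$. So $\phi_{[\lambda]}\in V(q)$ for some $|\lambda|\le\lambda_0$, and
$$m(q)\le h(\lambda)\le F(\phi)+\lambda E'(\phi)Z(\phi).$$
This proves \eqref{eject}.

\emph{Step 2.} Suppose that a solution $\Psi$ with momentum $q$ and energy $E_0<\gamma(q)$ stays in $U_\varepsilon(\psi)$ for all $t\ge0$. If $\varepsilon$ is small, the implicit function theorem gives a $C^1$ path $y(t)\in\R^3$ such that $\phi(t):=\Psi(t,\cdot+y(t))$ is as close to $\psi$ as Step 1 requires, and
$$(\phi(t)-\psi,\zeta_j)=0,\qquad j=1,2,3 .$$
In the sense of distributions, $\p_t\phi=i(\Delta\phi+(1-|\phi|^2)\phi)+\dot y\cdot\nabla\phi$.

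Consider the bounded function $I(t)=(\phi(t)-\psi,iY)$. Using $(\p_t\phi,\zeta_j)=0$, the definition of $Z$ and \eqref{der}, we find
$$I'(t)=(\p_t\phi,iZ(\phi))=-\tfrac12E'(\phi)Z(\phi).$$
By \eqref{eject}, $|I'|\ge\frac12(\gamma(q)-E_0)>0$. As $I'$ is continuous, $I$ is unbounded, a contradiction.

The data $\psi^s$, with $s\ne1$ close to $1$, have momentum $q$ and energy less than $\gamma(q)$, and they converge to $\psi$ as $s\to1$. So $\psi$ is orbitally unstable.
\end{proof}

\section{Comparison with the Schr\"odinger-Poisson case}\label{S8}

The momentum $P$, the excess energy $F$ and the number $c-\sqrt2$ play the roles of the mass, the energy and the Lagrange multiplier in \cite{BJL}. In both problems the level is non-increasing, because the prescribed quantity can be added at infinity at no cost. In both, strict decrease gives compactness. The behaviour for large values of the constraint is different. In \cite{BJL} the level becomes constant and the multiplier vanishes. Here a vanishing multiplier would mean a wave at the speed of sound, and Theorem \ref{gamma} shows that this does not happen for large $q$.

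For $q_0<q<q_*$, Proposition \ref{geom} and Theorem \ref{gamma} (i) still hold, but two facts are missing. We do not know that $s\mapsto E(\psi^s)$ has a nondegenerate maximum near the mountain pass. Nor can we exclude the speed $\sqrt2$. Sonic waves of finite energy are ruled out in \cite{Gr3} in the plane, and to our knowledge the question is open in $\R^3$.

\end{document}
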